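\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Qch}{\mathsf{Qch}}
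\newcommand{\QGr}{\mathsf{QGr}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Pois}{\mathsf{Pois}}
\newcommand{\Br}{\mathsf{Br}}
\newcommand{\Ger}{\mathsf{Ger}}
\newcommand{\As}{\mathsf{As}}
\newcommand{\ooo}{\mathcal{O}}
\newcommand{\ccc}{\mathcal{C}}
\newcommand{\mmm}{\mathcal{M}}
\newcommand{\ttt}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\lra}{\longrightarrow}
\numberwithin{equation}{section}

\title{Non-commutative deformations and Adams operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Through deformation quantization, rescaling a quadratic Poisson bracket defines non-linear Adams operations on the moduli space of non-commutative projective spaces. We prove that these operations are $p$-adically integral up to a change of associator, although quantization itself is not integral. Kontsevich asked whether the quantization map is independent of the associator, whether it is entire, and whether its inverse is given by periods. We show that positive answers to the first two questions have two consequences, for all quadratic Poisson structures in any number of variables. First, the quantization map satisfies an algebraic multiplication theorem, like the exponential and the elliptic functions. Second, the vector field which determines its inverse satisfies an algebraic linear differential equation and has the denominators of a $G$-function.
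\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
For a smooth projective variety $X$ in characteristic zero, the first order deformations of the abelian category $\Qch(X)$ are parameterized by
\begin{equation}\label{eqHKR}
HH^2(X) \cong H^2(X, \ooo_X) \oplus H^1(X, \ttt_X) \oplus H^0(X, \wedge^2 \ttt_X).
\end{equation}
In \cite{DLL}, Dinh Van, Liu and Lowen make this correspondence explicit, compare it with Toda's construction \cite{toda}, and derive \eqref{eqHKR} from the Hodge decomposition of Gerstenhaber and Schack. The three summands are eigenspaces of the Adams operations \cite{GS}, \cite{loday}. Suitably normalized, the $k$-th operation acts on them by $k^{-1}$, $1$ and $k$. Thus it fixes the commutative directions and rescales the non-commutative ones.

One would like to understand actual families of non-commutative varieties, beyond their first order jets. In the classical families a common pattern appears: the non-commutative parameter lies in an algebraic group. It is a scalar $q$ for the quantum plane, and a point $\tau$ of an elliptic curve for a Sklyanin algebra. The Adams operations then extend to the algebraic maps $q \mapsto q^k$ and $\tau \mapsto k\tau$. These facts are read off from explicit presentations. The aim of this paper is to find a reason for them which applies to all deformations of projective space, for which no classification is available.

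\subsection{Kontsevich's questions}\label{intro1}
A flat graded deformation $A$ of a polynomial ring in $n$ variables gives a deformation $\QGr(A)$ of $\Qch(\mathbb{P}^{n-1})$. Such algebras form a scheme $\Alg$, and the quadratic Poisson brackets form a cone $\Pois$. In \cite[\S 2.3]{kontsevich1}, Kontsevich shows that deformation quantization is an isomorphism of formal completions
\begin{equation}\label{eqQ}
Q \colon \widehat{\Pois} \lra \widehat{\Alg}.
\end{equation}
It depends a priori on the choice of a Drinfeld associator. He asks, among other things:
\begin{enumerate}
\item[(I)] Is $Q$ independent of this choice?
\item[(E)] Is $Q$ an entire function?
\item[(P)] Can the inverse of $Q$ in general be expressed in terms of periods, that is, of a Gauss-Manin connection?
\end{enumerate}
Multiplication by $k$ on $\Pois$ corresponds under $Q$ to a formal automorphism $\psi^k$ of $\Alg$, which we call an \emph{Adams operation}. Let $\kappa$ be its derivative at $k = 1$. This vector field encodes the inverse of $Q$, since the homogeneous functions on $\Pois$ are its eigenfunctions. For the quantum plane, we have $\kappa = q \log q \, \partial_q$.

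Since $Q$ is canonical only up to a change of generators, we study it through \emph{modular functions}, that is, algebraic functions of the isomorphism class of $A$.

\subsection{Integrality}\label{intro2}
The map $Q$ has large denominators, as the example $q = e^t$ shows. Our first main result, Theorem \ref{thmtwist}, says that they cancel in the Adams operations. Let $A = Q(\pi)$ be defined over a $p$-adic order $R$, and let $k \in \Z_p^{\times}$. Then the quantization $A'$ of $k\pi$, taken for a second associator which does not depend on $A$, is such that
$$A' \otimes (A')\op \ \text{is again defined over } R.$$
As a consequence, for every odd prime $p$ there is a $p$-adic associator for which $\psi^k f$ is a power series over $\Z_p$, for all $k \in \Z_p^{\times}$ and all integral even modular functions $f$ (Corollary \ref{corpadic}). These results are unconditional.

The proof has two steps. The absolute Galois group of $\Q$ acts on the $p$-adic chains of the little disks operad, so it can be used to twist the Hochschild complex of $A$ without introducing denominators. We then show how to recover $A \otimes A\op$ from the Hochschild complex, by a construction which also applies to the twisted complex.

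\subsection{Relation with periods}\label{intro3}
Our second main result is Theorem \ref{thmmain}. Suppose that (I) and (E) hold, in the weak forms of \S \ref{paradams}, on an irreducible component of $\Alg$. Then for every modular function $f$ we prove:
\begin{enumerate}
\item for every integer $k \neq 0$, the function $f(Q(k\pi))$ is algebraic over the modular functions of $Q(\pi)$;
\item the function $\kappa f$ is holonomic, so it is a solution of an algebraic integrable connection.
\end{enumerate}
Under (I) alone, the Taylor expansion of $\kappa f$ has denominators of exponential growth for even $f$ (Corollary \ref{corden}). Nothing is assumed about the rank, the symplectic leaves or the degeneracy loci of the Poisson structures.

This falls short of a complete answer to (P) in two respects. First, we do not prove (I) or (E). Second, we obtain a connection with the arithmetic properties of a Gauss-Manin connection, but we do not realize it in the cohomology of a family of varieties (see Remarks \ref{remG}).

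\subsection{Broader context}
The closest earlier work on (P) is by Lindberg and Pym \cite{LP}. Implementing an argument of Kontsevich, they use Hodge theory to prove the formula $q = e^t$ for Poisson tori. That method needs an open Poisson subvariety whose cohomology detects the bracket. A general quadratic bracket is not known to have one, and our argument uses none.

The idea that Galois symmetries act on quantizations is due to Kontsevich \cite{kontsevich2}. The Galois action on little disks was used to prove formality theorems by Petersen \cite{petersen}, Boavida de Brito and Horel \cite{BH}, and Cirici and Horel \cite{CH}. The case $k = -1$ corresponds to taking opposite algebras, which is the basis of Pridham's quantization of derived Poisson structures \cite{pridham}. For $\Z$-graded quadratic Poisson structures, Khoroshkin and Merkulov show that universal quantizations do depend on the associator \cite{KM}. Condition (I) concerns only ungraded ones.

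The construction in \S \ref{parenv} is an integral variant of the derived double centralizer of Dwyer, Greenlees and Iyengar \cite{DGI} and Efimov \cite{efimov}. The estimate for $\kappa$ is modelled on Lubin's logarithm of a $p$-adic dynamical system \cite{lubin}. Finally, \S \ref{paralg} adapts the algebraicity and holonomicity criteria of Borel, Dwork, the Chudnovskys and Andr\'e to a singular base point, following Bost's method of slopes (see \cite{andre}, \cite{bost}, \cite{CDT}).

\section{Quadratic algebras and quantization}\label{parquad}

In this section, we fix notation, recall the properties of quantization which we use, and define the Adams operations.

Throughout, $\Lambda$ denotes $\Z$, $\Z_p$ or a field of characteristic zero. A \emph{test ring} over $\Lambda$ is a commutative $\Lambda$-algebra $R = \Lambda \oplus J$ which is free of finite rank over $\Lambda$, with $J$ a nilpotent ideal. We put $S = \Lambda[x_1, \dots, x_n]$. The grading in which each $x_i$ has degree one is called the \emph{weight}, to distinguish it from cohomological degree. All $\Hom$'s are direct sums of their homogeneous parts.

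\subsection{Flat quadratic algebras}
Let $\A$ be the affine space with coordinates $c = (c_{ij}^{ab})$, where $i < j$ and $a \leq b$. For a point $c$ with coordinates in $J$, put
$$A_c = R\langle x_1, \dots, x_n \rangle \Big/ \Bigl([x_i, x_j] - \sum_{a \leq b} c_{ij}^{ab} x_a x_b\Bigr).$$
By Nakayama's lemma, the ordered monomials span $A_c$. We call $A_c$ \emph{flat} if they form a basis. In characteristic zero, the flat algebras are parameterized by the completion at $0$ of a locally closed subscheme $\Alg \subseteq \A_{\Q}$. This follows from a theorem of Drinfeld; see \cite[\S 2.3]{kontsevich1}.

We also identify $\A$ with the space of quadratic brackets $\{x_i, x_j\} = \sum \pi_{ij}^{ab} x_a x_b$. The Jacobi identity defines the cone $\Pois \subseteq \A_{\Q}$.

\subsection{Modular functions}\label{parmod}
After inverting $2$, the relations of $A_c$ can be uniquely rewritten as
$$[x_i, x_j] = \sum_{a \leq b} \rho_{ij}^{ab} \, \frac{x_a x_b + x_b x_a}{2}.$$
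In matrix notation we have
\begin{equation}\label{eqrho}
\rho = (1 - c'/2)^{-1} c,
\end{equation}
where $c'$ consists of the columns of $c$ with $a < b$. A change of generators acts linearly on $\rho$. We denote this representation of $\GL_n$ by $W_n$.

\begin{definition}
A \emph{modular function} is an element $f \in \Q[W_n]^{\GL_n}$. It is \emph{even} if $f(\rho) = F(\rho \oplus -\rho)$ for some $F \in \Q[W_{2n}]^{\GL_{2n}}$. It is \emph{integral even} if $F$ can be chosen with integer coefficients.
\end{definition}

We write $f(A_c) = f(\rho)$. This value depends only on the isomorphism class of the graded algebra $A_c \otimes \Q$. For $f$ even, we have $f(A) = F(A \otimes A\op)$.

\begin{lemma}\label{lemeven}
Every modular function is integral over the algebra of even ones.
\end{lemma}

\begin{proof}
Let $T \subseteq \GL_{2n}$ be the centre of $\GL_n \times \GL_n$. By Luna's theorem \cite{luna}, the morphism $W_{2n}^T /\!/ (\GL_n \times \GL_n) \lra W_{2n} /\!/ \GL_{2n}$ is finite. Since $W_n \oplus W_n$ is a subrepresentation of $W_{2n}^T$, the function $(\rho, \rho') \mapsto f(\rho)$ is integral over the restrictions of $\GL_{2n}$-invariants. Now put $\rho' = -\rho$.
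\end{proof}

\subsection{Quantization and the Hochschild complex}
Let $\Br$ be the braces operad. It is defined over $\Z$, it is quasi-isomorphic to the operad of chains on the little disks, and it acts on the Hochschild complex $\CC(A)$ of every algebra \cite{KS}, \cite{MS}. Its cohomology is the Gerstenhaber operad $\Ger$. The cup product corresponds to a morphism $\iota \colon \As_{\infty} \lra \Br$.

Let $\Pol = S \otimes \bigwedge(\xi_1, \dots, \xi_n)$ be the algebra of polyvector fields, where $\xi_i$ has degree $1$ and weight $-1$. For $\pi \in \Pois(R)$, let $\Pol_{\pi}$ be the dg Gerstenhaber algebra $(\Pol \otimes R, [\pi, -])$.

Let $K$ be a field of characteristic zero. By an \emph{associator} over $K$ we mean an isomorphism $\Phi \colon \Ger_K \lra \Br_K$ in the homotopy category of dg operads which induces the identity on cohomology. These correspond to Drinfeld associators \cite{willwacher}, and they exist over $\Q$. We use the following known result.

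\begin{theorem}\label{thmtam}
For every associator $\Phi$ over $K$ there is a $\GL_n$-equivariant isomorphism
$$Q_{\Phi} \colon \widehat{\Pois}_K \lra \widehat{\Alg}_K, \qquad Q_{\Phi}(\pi) = \pi + O(\pi^2),$$
with the following property. For a test ring $R$ over $K$, a point $\pi \in \Pois(R)$ with coordinates in $J$, and the algebra $A = Q_{\Phi}(\pi)$, there is a weight preserving $R$-linear quasi-isomorphism of homotopy Gerstenhaber algebras
$$\Phi^{\ast} \CC(A) \simeq \Pol_{\pi}.$$
\end{theorem}

For $\pi = 0$, the quasi-isomorphism is Tamarkin's formality theorem \cite{tamarkin}, and $Q_{\Phi}$ is the induced map on Maurer-Cartan elements. The general case follows by twisting, since $\Phi$ can be represented by a morphism compatible with twisting \cite{DW}. That $Q_{\Phi}$ is an isomorphism is shown in \cite[\S 2.3]{kontsevich1}.

\subsection{Adams operations}\label{paradams}
From now on, we fix an irreducible component of $\Alg$ through $0$, and let $Z \subseteq \A_{\Q}$ be its closure with the reduced structure. Let $(\widehat{\ooo}, \mm)$ be the completed local ring of $Z$ at $0$.

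The ring $\widehat{\ooo}$ is reduced, and it defines a union of components of $\widehat{\Alg}$. The components of $\widehat{\Pois}$ are the completions of those of $\Pois$, because the completion of a graded domain is a domain. Hence, for $\Phi$ defined over $\Q$, the map $Q_{\Phi}$ gives an isomorphism
\begin{equation}\label{eqgraded}
\widehat{\ooo} \cong \prod_{j \geq 0} \Gamma_j, \qquad \Gamma = \Q[C],
\end{equation}
where $C$ is a reduced union of components of $\Pois$. In particular $\gr_{\mm}\widehat{\ooo} = \Gamma$, so $C$ is the tangent cone of $Z$. An automorphism of $\widehat{\Pois}_K$ which is tangent to the identity preserves each component. Therefore \eqref{eqgraded} holds, after extension of scalars, for every $\Phi$.

\begin{definition}
The \emph{Adams operation} $\psi^k$ and the \emph{Euler field} $\kappa$ associated to $\Phi$ act on the factor $\Gamma_j$ of \eqref{eqgraded} by $k^j$ and by $j$ respectively.
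\end{definition}

Thus $(\psi^k f)(Q_{\Phi}(\pi)) = f(Q_{\Phi}(k\pi))$. We consider the following two conditions on $Z$.
\begin{enumerate}
\item[(I)] For every modular function $f$, the restriction of $f \circ Q_{\Phi}$ to $C$ is the same for all associators $\Phi$ over any given field $K$.
\end{enumerate}
When (I) holds, we fix an associator over $\Q$ and write $Q = Q_{\Phi}$.
\begin{enumerate}
\item[(E)] There is a meromorphic map $q$ from $C(\C)$ to $Z(\C)$, holomorphic near $0$, with $q(\pi) = \pi + O(\pi^2)$ and $f \circ q = f \circ Q$ for all modular functions $f$.
\end{enumerate}
Given (I), condition (E) holds as soon as one complex quantization map is entire, possibly after a formal change of generators.

\section{From the Hochschild complex to the enveloping algebra}\label{parenv}

The Hochschild complex of $A$ is the derived endomorphism algebra of the bimodule $A$. In this section, we recover $A \otimes A\op$ as the derived endomorphism algebra of $A$ over the Hochschild complex. The point is that this module is determined by the $A_{\infty}$-algebra alone, even over $\Z_p$.

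Throughout the section, $R$ is a test ring over $\Lambda = \Z_p$ or $\Q_p$. All $A_{\infty}$-structures and morphisms are $R$-linear and preserve weights.

\subsection{Models}
A \emph{model} is an $A_{\infty}$-structure $(m_s)_{s \geq 1}$ on $\Pol \otimes R$ such that, modulo $J$, the operation $m_1$ is zero and $m_2$ is the wedge product. We impose no condition on $m_s$ for $s \geq 3$.

\begin{lemma}\label{lemmodel}
Let $A = A_c$ be flat. Consider an $A_{\infty}$-structure on the complex $\CC(A)$ whose product is homotopic to the cup product. Then it is quasi-isomorphic to a model.
\end{lemma}

\begin{proof}
Since $A$ is $R$-free and $J$ is nilpotent, the Koszul resolution of the bimodule $S$ lifts to a graded free resolution of the bimodule $A$. This resolution is homotopy equivalent to the bar resolution. So $\CC(A)$ is homotopy equivalent over $R$ to a complex $(\Pol \otimes R, m_1)$ with $m_1 \equiv 0$ modulo $J$. Transfer the $A_{\infty}$-structure along this equivalence \cite{markl}. Modulo $J$, the resulting product is the cup product on $HH^{\ast}(S) = \Pol$.
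\end{proof}

\subsection{The double centralizer}

\begin{proposition}\label{propB}
To every model $H$ one can associate a graded $R$-algebra $B(H)$ with the following properties.
\begin{enumerate}
\item There are $2n$ elements of weight one in $B(H)$ whose ordered monomials form an $R$-basis.
\item Quasi-isomorphic models have isomorphic algebras $B(H)$. The construction commutes with inverting $p$ and with reduction modulo $J$.
\item If $\Lambda = \Q_p$ and $H$ is a model of the dg algebra $\CC(A)$ for a flat $A = A_c$, then $B(H) \cong A \otimes A\op$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the convolution algebra
$$\ccc = \Hom_{\Lambda}\Bigl(\bigoplus_{s \geq 0} \Pol[1]^{\otimes s}, \End_{\Lambda}(S)\Bigr) \otimes R,$$
with the differential $\partial$ induced by the bar differential of $H$. An $A_{\infty}$-module structure over $H$ on $S \otimes R$ is an element $\mu \in \ccc$ of degree one and weight zero with $\partial \mu + \mu^2 = 0$. Its endomorphism algebra is $(\ccc, \partial + [\mu, -])$.

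Let $J_i$ be the saturation of $J^i$ in $R$. This is a finite multiplicative filtration with $\Lambda$-free quotients. Give filtration level $s + 2i$ to the cochains with $s$ arguments and coefficients in $J_i$. We obtain a multiplicative decreasing filtration $F^{\bullet}\ccc$, which is complete in each degree and weight.

Let $\mu_0 \in F^1\ccc$ be the action of $\Pol$ on $S = \Pol/(\xi)$. By the definition of a model, $\partial\mu_0 + \mu_0^2 \in F^3\ccc$. For every $\mu \equiv \mu_0$ modulo $F^2\ccc$, the operator $\partial + [\mu, -]$ raises the level by at least one. The map $d$ of level one which it induces on $\gr\, \ccc$ is the ordinary bar differential of the $\Pol$-module $S$. Hence
\begin{equation}\label{eqext}
H^{\ast}(\gr\, \ccc, d) = \Ext_{\Pol}(S,S) \otimes \gr R = S[u_1, \dots, u_n] \otimes \gr R.
\end{equation}
Here $u_i$ is dual to $\xi_i$. It has one argument, weight one and \emph{total degree zero}. So \eqref{eqext} is concentrated in total degree zero.

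We construct $\mu$ by successive approximation, starting from $\mu_0$. Suppose that $\partial\mu + \mu^2 \in F^j\ccc$ with $j \geq 3$. This element is killed by $\partial + [\mu, -]$, so its leading term is a $d$-cocycle of degree two. By \eqref{eqext}, it equals $d\alpha$ for some $\alpha$ of level $j - 1$. Replacing $\mu$ by $\mu - \alpha$ moves the error into $F^{j+1}\ccc$. In the limit we obtain a module structure $\mu \equiv \mu_0$ modulo $F^2\ccc$.

Suppose that two such structures agree modulo $F^j\ccc$, with $j \geq 2$. The leading term of their difference is a $d$-cocycle of degree one, so it equals $d\beta$ for some $\beta$ of level $j - 1$. A gauge transformation by $1 \pm \beta$ makes them agree modulo $F^{j+1}\ccc$. Thus $\mu$ is unique up to isomorphism. We put
$$B(H) = H^0(\ccc, \partial + [\mu, -]).$$

(1) The spectral sequence of the complete filtration degenerates at \eqref{eqext} for degree reasons. So $\gr B(H) = S[u] \otimes \gr R$ as an algebra. Any weight one lifts of the $x_i$ and $u_i$ have the required property.

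(2) The natural base change maps take the basis from (1) to a basis, so they are isomorphisms. Models are bounded complexes of free modules. Hence a quasi-isomorphism between two of them is represented by an $A_{\infty}$-morphism $\varphi$. Modulo $J$, its linear part is an automorphism of the bigraded algebra $\Pol$, so $\varphi$ is an isomorphism. Let $a$ be the induced automorphism of $S$. Pulling back along $\varphi$ and conjugating by $a$ identifies the two convolution algebras and preserves the condition $\mu \equiv \mu_0$ modulo $F^2\ccc$. We conclude by the uniqueness of $\mu$.

(3) Let $P$ be a graded free bimodule resolution of $A$. The dg algebra $\End_{A \otimes A\op}(P)$ is quasi-isomorphic to $\CC(A)$, and it acts on $P$. Transferring this action to $A = S \otimes R$ gives a module structure $\mu$ as above. The commuting action of $A \otimes A\op$ on $P$ gives a morphism $A \otimes A\op \lra B(H)$. Both sides are $R$-free, so it suffices to show that this is an isomorphism modulo $J$.

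We may thus take $A = S$ and use the Koszul resolution
$$P = S \otimes \Lambda[y_1, \dots, y_n] \otimes \textstyle\bigwedge(\theta_1, \dots, \theta_n), \qquad y_i = x_i \otimes 1 - 1 \otimes x_i.$$
The algebra $\Pol$ acts on $P$, with $\xi_i = \partial/\partial\theta_i$, and $\Pol \lra \End_{S \otimes S}(P)$ is a quasi-isomorphism. The differential of $P$ is $\sum y_i \xi_i$. So $\Lambda[y] \otimes \bigwedge(\theta)$ is the minimal injective resolution of $\Lambda$ over $\bigwedge(\xi)$, and multiplication by $y_i$ represents $\pm u_i$. The morphism in question is therefore an isomorphism $S[y] \lra S[u]$.
\end{proof}

\section{Integrality of the Adams operations}\label{parint}

In this section, we twist the Hochschild complex by a Galois automorphism and apply Proposition \ref{propB}. We then deduce bounds for the denominators of $\psi^k f$ and $\kappa f$.

\subsection{The Galois action}
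Let $s_k$ be the automorphism of $\Ger$ which fixes the product and multiplies the bracket by $k$. We use the following known result; see \cite{horel}, \cite{BH} and \cite{CH}.

\begin{theorem}\label{thmgalois}
For every prime $p$ and every $k \in \Z_p^{\times}$, there is an automorphism $g$ of $\Br_{\Z_p}$, in the homotopy category of dg operads, which induces $s_k$ on cohomology.
\end{theorem}

Indeed, $\mathrm{Gal}(\bar{\Q}/\Q)$ acts on the profinite completion of the little disks operad, and hence on its $p$-adic chains. It acts on the bracket through the cyclotomic character, which is surjective.

For $g$ as in the theorem and an associator $\Phi$ over $\Q_p$, we obtain a new associator
$$\Phi^g = g^{-1} \circ \Phi \circ s_k.$$

\begin{theorem}\label{thmtwist}
Let $R$ be a test ring over $\Z_p$ with $J^{N+1} = 0$, and let $A = A_c$ be flat over $R$. Write $A \otimes \Q = Q_{\Phi}(\pi)$, and put $A' = Q_{\Phi^g}(k\pi)$.
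\begin{enumerate}
\item There is a flat quadratic algebra $B$ over $R$ in $2n$ variables, commutative modulo $J$, with $B \otimes \Q \cong A' \otimes (A')\op$.
\item For every integral even modular function $f$, we have $2^N f(A') \in R$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Since $\As_{\infty}$ is cofibrant, $g \circ \iota$ is represented by a morphism of dg operads $\As_{\infty} \lra \Br_{\Z_p}$. It defines a new $A_{\infty}$-structure on the complex $\CC(A)$. The new product is homotopic to the cup product, because $s_k$ fixes the product. Let $H$ be a model of this structure, as in Lemma \ref{lemmodel}, and put $B = B(H)$.

Now invert $p$. Multiplication by $k^j$ on $j$-vectors is an isomorphism of dg Gerstenhaber algebras $s_k^{\ast}\Pol_{\pi} \cong \Pol_{k\pi}$. Applying Theorem \ref{thmtam} to $\Phi$ and to $\Phi^g$, we obtain
$$(\Phi^g)^{\ast} g^{\ast} \CC(A \otimes \Q) \simeq s_k^{\ast} \Phi^{\ast} \CC(A \otimes \Q) \simeq s_k^{\ast}\Pol_{\pi} \cong \Pol_{k\pi} \simeq (\Phi^g)^{\ast}\CC(A').$$
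Since $\Phi^g$ is invertible, $g^{\ast}\CC(A \otimes \Q) \simeq \CC(A')$. Restricting along $\iota$ shows that $H \otimes \Q$ is a model of the dg algebra $\CC(A')$. By Proposition \ref{propB} (2) and (3), we have $B \otimes \Q \cong A' \otimes (A')\op$.

In particular, $B/JB$ becomes commutative after inverting $p$. It is free over $\Z_p$, so it is commutative. Express the commutators of the generators of $B$ in the basis from Proposition \ref{propB} (1). The coefficients form a point $\tilde{c}$ with coordinates in $J$. The surjection $A_{\tilde{c}} \lra B$ takes a spanning set to a basis, so it is an isomorphism.

(2) Write $f(A') = F(A' \otimes (A')\op) = F(A_{\tilde{c}})$, where $F$ has integer coefficients. By \eqref{eqrho}, this is a power series in $\tilde{c}$ whose coefficients of degree $j$ lie in $2^{-j}\Z$. The terms of degree $j > N$ vanish.
\end{proof}

\subsection{Denominators}
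Let $L_N \subseteq \widehat{\ooo}/\mm^{N+1}$ be the image of the polynomial ring $\Z[c]$. It is a lattice and a test ring over $\Z$. For $h \in \widehat{\ooo}$, we write $h \in L_N$ if the class of $h$ modulo $\mm^{N+1}$ lies in $L_N$. The tautological algebra $A_c$ is flat over $L_N$, because the ordered monomials are independent after tensoring with $\Q$. So Theorem \ref{thmtwist} applies with $R = L_N \otimes \Z_p$.

\begin{corollary}\label{corpadic}
Let $p$ be an odd prime. There is an associator over $\Q_p$, independent of $n$ and $Z$, with the following property. For every $k \in \Z_p^{\times}$ and every integral even modular function $f$, the function $\psi^k f$ is the restriction to $Z$ of a series in $\Z_p[[c]]$.
\end{corollary}

\begin{proof}
Choose $g$ as in Theorem \ref{thmgalois} for a topological generator $k_0$ of $\Z_p^{\times}$. By \cite{willwacher}, the homotopy automorphisms of $\Ger_{\Q_p}$ which induce the identity on cohomology form the pro-unipotent group $\mathrm{GRT}_1$. Its Lie algebra has only positive weights for the action of the $s_k$. Since $k_0$ is not a root of unity, successive conjugations show that every element of $s_{k_0}\mathrm{GRT}_1$ is conjugate to $s_{k_0}$ under $\mathrm{GRT}_1$. Hence there is an associator with $\Phi^g = \Phi$.

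Apply Theorem \ref{thmtwist} to the powers of $g$. We find $\psi^k f \in L_N \otimes \Z_p$ for all $k = k_0^m$. Modulo $\mm^{N+1}$, the function $\psi^k f$ is a polynomial in $k$, so by continuity the same holds for all $k \in \Z_p^{\times}$. Since $N$ is arbitrary and $\Z_p[[c]]$ is compact, the claim follows.
\end{proof}

Under condition (I), the same functions serve for all primes at once. Put $d_N = \mathrm{lcm}(1, \dots, N)$, and recall that $d_N \leq 3^N$.

\begin{corollary}\label{corden}
Suppose that $Z$ satisfies \textup{(I)}, and let $f$ be an integral even modular function. For all $N \geq 0$ and all integers $k \neq 0$, we have
$$(2k^2)^N \, \psi^k f \in L_N \qquad \text{and} \qquad 2^N d_{N+1}^2 \, \kappa f \in L_N.$$
\end{corollary}

\begin{proof}
Let $P(k)$ be the class of $2^N\psi^k f$ modulo $\mm^{N+1}$. It is a polynomial in $k$ of degree at most $N$, with coefficients in $L_N \otimes \Q$, and $P'(1) = 2^N \kappa f$. By (I) and Theorem \ref{thmtwist}, we have $P(\Z_p^{\times}) \subseteq L_N \otimes \Z_p$ for every prime $p$. We check both claims one prime at a time.

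If $p > N + 1$, Lagrange interpolation at $1, \dots, N+1$ shows that all coefficients of $P$ are $p$-integral. For arbitrary $p$, Newton interpolation gives
$$P(1 + pz) = \sum_{j = 0}^N a_j \binom{z}{j}, \qquad a_j \in L_N \otimes \Z_p.$$
Differentiating at $z = 0$, we find $pP'(1) = \sum_{j \geq 1} (-1)^{j-1} a_j/j$. Hence $p\, d_N P'(1)$ is $p$-integral. Every $p \leq N + 1$ divides $d_{N+1}$, and the second claim follows.

For the first claim, only the primes dividing $k$ remain. Put $z = (k-1)/p$. The denominator of $\binom{z}{j}$ divides $p^j j!$, which has valuation at most $2j$. So $k^{2N} P(k)$ is $p$-integral.
\end{proof}

\section{Algebraicity and differential equations}\label{paralg}

In this section, we compare the arithmetic bounds of \S \ref{parint} with the analytic bounds provided by (E). The first say that a non-zero Taylor coefficient cannot be very small, and the second say that coefficients of high order are very small. Too many independent functions would therefore lead to a contradiction.

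Put $e = \dim Z$. We may assume $e > 0$. For $h \in \mm^N$, let $\ini_N(h) \in \Gamma_N$ be its initial form. For a polynomial $G$, let $\|G\|$ be the supremum of $|G|$ on the unit ball of $C(\C)$.

\subsection{A Liouville inequality}

\begin{lemma}\label{lemliou}
There is a constant $\lambda \geq 1$ with the following property. If $h \in \mm^N \setminus \mm^{N+1}$ and $h \in L_N$, then $\|\ini_N(h)\| \geq \lambda^{-N}$.
\end{lemma}

\begin{proof}
Let $R'$ be the image of $\Z[c]$ in $\Q[Z]$, and let $I \subseteq R'$ be the ideal generated by the coordinates. The ring $\gr_I R'$ is noetherian, so its $\Z$-torsion is killed by an integer $D \geq 1$. We have $\gr_I R' \otimes \Q = \Gamma$. Represent $h$ modulo $\mm^{N+1}$ by $x \in R'$. If $D^j x \in I^j$ with $j < N$, then its class in $I^j/I^{j+1}$ is torsion, so $D^{j+1}x \in I^{j+1}$. Hence $G = D^N\ini_N(h)$ is given by a homogeneous polynomial of degree $N$ with integer coefficients.

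Since $C$ is reduced, $G$ is non-zero on some irreducible component $C'$ of $C$. Choose a linear Noether normalization $t = (t_1, \dots, t_e)$ of $C'$ over $\Q$. There is an integer $D' \geq 1$ such that $D'$ times any coordinate is integral over $\Z[t]$. Then $D'^N G$ is integral over $\Z[t]$, so its norm is a non-zero element of $\Z[t]$. The supremum of this norm on the unit polydisc is at least one. Hence so is the supremum of $|D'^N G|$ on the preimage of the polydisc in $C'(\C)$. This preimage lies in a ball of some radius $b$. By homogeneity, $\|G\| \geq (bD')^{-N}$. There are finitely many components, and the lemma follows.
\end{proof}

\subsection{A finiteness statement}
Suppose from now on that $Z$ satisfies (I) and (E). The map $q$ is the identity on tangent cones. So it is an isomorphism of analytic germs at $0$, and it preserves orders of vanishing and initial forms.

We call $h \in \widehat{\ooo}$ \emph{uniformized} if $h \circ q$ converges near $0$ and extends to a meromorphic function on $C(\C)$. The coordinates $c$ are uniformized. If $h$ is uniformized, there is a holomorphic function $w$ on $C(\C)$ such that $w(0) = 1$ and $w \cdot (h \circ q)$ is holomorphic. This follows from Cartan's Theorem A, applied to the sheaf of denominators.

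Let $\delta = (\delta_N)$ be a sequence of positive integers such that $\delta_N$ divides $\delta_{N+1}$ and $\delta_N \leq \tau^{N+1}$ for some constant $\tau$. Let $\mmm(\delta)$ be the space of uniformized $h \in \widehat{\ooo}$ for which there are integers $b \geq 1$ and $s \geq 0$ with
\begin{equation}\label{eqM}
b\, \delta_{N+s}\, h \in L_N \quad \text{for all } N.
\end{equation}
Among the coordinates $c$, choose $z_1, \dots, z_e$ which are algebraically independent on $Z$. Then $\mmm(\delta)$ is a $\Q[z]$-module.

\begin{proposition}\label{proprank}
The $\Q[z]$-module $\mmm(\delta)$ has finite rank.
\end{proposition}

\begin{proof}
We identify functions with their compositions with $q$. Put $\varrho = 2\lambda\tau$. Choose a holomorphic function $w$ on $C(\C)$ with $w(0) = 1$ such that all $wz_i$ are holomorphic. Choose $M \geq 1$ such that $|w|$ and all $|wz_i|$ are at most $M^{1/e}$ on the ball of radius $\varrho$. Choose $\gamma$ such that $\sum_{j < x} \dim \Gamma_j \leq \gamma x^e$ for all real $x \geq 1$.

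Let $h_1, \dots, h_m \in \mmm(\delta)$ be linearly independent over $\Q[z]$. We bound $m$ in terms of $M$ and $\gamma$. Below, the constants $b_i$ may depend on the $h_j$, but not on $N$ or on the large integer $T$. Let $E$ be the free abelian group on the functions
$$z_1^{\alpha_1} \cdots z_e^{\alpha_e} h_j, \qquad 0 \leq \alpha_i < T, \quad 1 \leq j \leq m.$$
It has rank $r = mT^e$. We declare this basis orthonormal, so that $E$ has covolume one. Put $E^N = E \cap \mm^N$. These are saturated subgroups, and they vanish for large $N$. Give $E^N/E^{N+1}$ the quotient norm, and let $r_N$ be its rank. The map $\ini_N$ embeds it in $\Gamma_N$.

Choose a holomorphic $w'$ with $w'(0) = 1$ such that all $w'h_j$ are holomorphic. For $x \in E^N \otimes \R$, the function $w^{eT}w'x$ is holomorphic on $C(\C)$ and has the same initial form as $x$. On the ball of radius $\varrho$, it is bounded by $b_1\sqrt{r}M^T|x|$. Cauchy's inequality on the lines through $0$ gives
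$$\|\ini_N(x)\| \leq b_1 \sqrt{r}\, M^T \varrho^{-N} |x|.$$
On the other hand, for $x \in E^N \setminus E^{N+1}$, condition \eqref{eqM} and Lemma \ref{lemliou} give
$$\|\ini_N(x)\| \geq b_2^{-1} (\lambda\tau)^{-N}.$$
So every non-zero vector of $E^N/E^{N+1}$ has length at least $2^N/(b_3\sqrt{r}M^T)$. By Minkowski's theorem, this lattice has covolume at least $\bigl(2^N/(b_3 r M^T)\bigr)^{r_N}$. The product of these covolumes is one. Therefore
\begin{equation}\label{eqslope}
\sum_N N r_N \leq r \log_2(b_3\, r M^T).
\end{equation}

Put $x_0 = (r/2\gamma)^{1/e}$. Since $r_N \leq \dim \Gamma_N$, we have $\sum_{N < x_0} r_N \leq r/2$. So the left hand side of \eqref{eqslope} is at least $rx_0/2$, and we obtain
$$(m/2\gamma)^{1/e}\, T \leq 2T\log_2 M + 2\log_2(b_3\, m T^e).$$
Letting $T$ tend to infinity gives $m \leq 2\gamma(2\log_2 M)^e$.
\end{proof}

\subsection{The multiplication theorem and the Euler field}
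By flatness, non-zero elements of $\Q[Z]$ are not zero divisors in $\widehat{\ooo}$. So $\widehat{\ooo}$ embeds in $\Q(Z) \otimes_{\Q[Z]} \widehat{\ooo}$. We call $h \in \widehat{\ooo}$ \emph{holonomic} if its iterated derivatives along the derivations of $\Q[Z]$ span a finite dimensional $\Q(Z)$-vector space. Equivalently, $h$ is a solution of an algebraic integrable connection on a dense open subset of $Z$.

\begin{theorem}\label{thmmain}
Let $Z$ be a component of $\Alg$ through the commutative point which satisfies \textup{(I)} and \textup{(E)}. Let $f_1, \dots, f_l$ be a maximal family of modular functions which are algebraically independent on $Z$, and let $f$ be any modular function.
\begin{enumerate}
\item For every integer $k \neq 0$, there is a non-zero polynomial $F_k$ over $\Q$ such that
$$F_k\bigl(f_1(Q(\pi)), \dots, f_l(Q(\pi)), f(Q(k\pi))\bigr) = 0 \quad \text{on } C.$$
\item The function $\kappa f$ is holonomic.
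\end{enumerate}
\end{theorem}

\begin{proof}
Since $Q$ is equivariant, $\psi^k f$ and $\kappa f$ are $\GL_n$-invariant. By complete reducibility, they are $\mm$-adic limits of modular functions. Hence their compositions with $q$ and with $Q$ agree, and
$$(\psi^k f)(q(\pi)) = f(q(k\pi)), \qquad (\kappa f)(q(\pi)) = \frac{d}{dt}\Big|_{t = 1} f(q(t\pi)).$$
In particular, both functions are uniformized.

(1) Suppose first that $f$ is integral even. Then so are all its powers. By Corollary \ref{corden}, all powers $(\psi^k f)^j = \psi^k(f^j)$ lie in $\mmm(\delta)$ for the single sequence $\delta_N = (2k^2)^N$. By Proposition \ref{proprank}, $\psi^k f$ is algebraic over $\Q(Z)$. By Lemma \ref{lemeven}, the same holds for every modular function $f$.

Let $\chi$ be the monic minimal polynomial of $h = \psi^k f$ over $\Q(Z)$. Let $D$ be a derivation of $\Q[Z]$ which kills $f_1, \dots, f_l$. Then $D$ kills all modular functions, so $Dh = 0$ by continuity. Applying $D$ to $\chi(h) = 0$ gives a relation of smaller degree. Hence $D$ kills the coefficients of $\chi$. As this holds for every such $D$, these coefficients are algebraic over $\Q(f_1, \dots, f_l)$. Therefore so is $h$.

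(2) Suppose first that $f$ is integral even, and put $\delta_N = 2^N d_{N+1}^2$. By Corollary \ref{corden}, we have $\kappa f \in \mmm(\delta)$. By Proposition \ref{proprank}, it suffices to show that $\mmm(\delta)$ is stable under every derivation $D$ of $\Q[Z]$.

After multiplying $D$ by an integer, we may assume that it preserves the image of $\Z[c]$. It then maps $L_{N+1}$ to $L_N$. So if $h$ satisfies \eqref{eqM}, then so does $Dh$, with $s + 1$ in place of $s$.

Now let $h$ be uniformized. Since $q$ is an isomorphism of germs, $h$ and $Dh$ converge near $0$. Every irreducible component of $C(\C)$ passes through $0$, so the functions $z_i \circ q$ are local coordinates at its general point. We have $Dh = \sum_i D(z_i)\, \partial h/\partial z_i$. By Cramer's rule, each $(\partial h/\partial z_i) \circ q$ is a quotient of Jacobian determinants of meromorphic functions on that component. Thus $Dh$ is uniformized, and $\kappa f$ is holonomic.

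Finally, let $f$ be arbitrary. By Lemma \ref{lemeven}, there is a non-trivial relation $\sum_j g_j f^j = 0$ on $Z$ with even $g_j$. Choose one of minimal degree. Applying the derivation $\kappa$ gives
$$\Bigl(\sum_j j g_j f^{j-1}\Bigr) \kappa f = -\sum_j f^j \kappa g_j.$$
The coefficient on the left is a non-zero element of $\Q(Z)$, and the right hand side is holonomic. Hence $\kappa f$ is holonomic.
\end{proof}

\begin{remarks}\label{remG}
\begin{enumerate}
\item The functions $\kappa f$ determine the inverse of $Q$ on invariants. Indeed, the invariants of degree $j$ of the Poisson bracket $Q^{-1}(A)$ are precisely the invariant formal solutions of $\kappa h = jh$.
\item Let $f$ be even, and restrict $\kappa f$ to a branch at $0$ of an algebraic curve over $\bar{\Q}$ which meets the open set where the connection is defined. By Corollary \ref{corden}, Theorem \ref{thmmain} and Eisenstein's theorem, we obtain a $G$-function. By theorems of the Chudnovskys and Katz, its minimal differential operator is Fuchsian with rational exponents. The Bombieri-Dwork conjecture predicts that such an operator comes from a Gauss-Manin connection. We refer to \cite{andre} for these statements.
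\end{enumerate}
\end{remarks}

\begin{example}
Consider the bracket $\{x, y\} = txy$, whose quantization is $xy = qyx$ with $q = e^t$. The invariant $(q-1)^2/(q+1)^2$ is the restriction of a modular function. The operation $\psi^k$ is $q \mapsto q^k$, which has coefficients in $\Z_p$ as a series in $q - 1$. The Euler field is $q\log q\, \partial_q$. It is holonomic but not algebraic, and its coefficient of order $N \geq 2$ has denominator $N(N-1)$. So Theorem \ref{thmmain} (2) cannot be improved to algebraicity, and a factor $d_N$ is needed in Corollary \ref{corden}.
\end{example}

\end{document}
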